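# A short proof of Korchagin's third conjecture for curves without jump

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiedler-Le Touzé proved that an M-curve of degree 9 with three nests and no jump has at least two odd nests. We give a short proof with no enumeration of complex types. It rests on a new inequality, $|\Lambda_+-\Lambda_-|\le 4$, which holds for every dividing curve of degree 9 with three nests.

## 1. Introduction

Let $\mathcal C$ be a nonsingular real plane algebraic curve of degree 9 *with three nests*, that is, with real scheme
$$\langle J\sqcup 1\langle\alpha_1\rangle\sqcup 1\langle\alpha_2\rangle\sqcup 1\langle\alpha_3\rangle\sqcup\beta\rangle,\qquad \alpha_i\ge1 .$$
Here $J$ is the one-sided component. Let $O_1,O_2,O_3$ be the non-empty ovals. The curve is an M-curve if $\alpha_1+\alpha_2+\alpha_3+\beta=25$. Korchagin conjectured that in this case at least two of the $\alpha_i$ are odd (see [2, 3]).

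Fiedler-Le Touzé proved in [2] that at least one $\alpha_i$ is odd. In [3] she proved the conjecture for curves without jump. The curve has a *jump* in $O_i$ if there are ovals $B,C$ inside $O_i$, an oval $A$ inside another non-empty oval, and an exterior oval $D$, such that every line through $A$ and $D$ separates $B$ from $C$ inside $O_i$.

**Theorem 1** (Fiedler-Le Touzé [3]). *If an M-curve of degree 9 with three nests has no jump, then at least two of the $\alpha_i$ are odd.*

The only earlier proof that I know is the one in [3]. It uses Orevkov's complex orientation formulas [6], the inequalities of [2] and a tabulation of cases to reduce to three complex types. It then excludes these types through thirteen lemmas on configurations of ovals. The proof below needs none of this. Apart from Bézout's theorem and elementary topology, it quotes only the classical Rokhlin–Mishachev formula.

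To state that formula, suppose that $\mathcal C$ is dividing, as every M-curve is. Orient $\mathbb R\mathcal C$ as the boundary of a closed half $\mathcal C_+$ of the complex curve. An oval is positive or negative according to its sense of rotation in the disc $\mathbb{RP}^2\setminus J$. Let $\Lambda_+$ and $\Lambda_-$ be the numbers of positive and negative ovals. Let $\pi_i$ be the number of ovals inside $O_i$ oriented oppositely to $O_i$, minus the number oriented like $O_i$. For an M-curve, with the usual sign convention, the formula [5, 7] reads
$$2(\pi_1+\pi_2+\pi_3)+\Lambda_+-\Lambda_-=8. \tag{1}$$

Our new result assumes neither maximality nor the absence of jumps.

**Theorem 2.** *Every dividing curve of degree 9 with three nests satisfies $|\Lambda_+-\Lambda_-|\le4$.*

For M-curves this gives $\pi_1+\pi_2+\pi_3\ge2$. Without jumps, the orientations inside each nest alternate, so $|\pi_i|\le1$ and Theorem 1 follows (§6). Theorem 2 also excludes the complex schemes with $\Lambda_+-\Lambda_-=8$ or $6$ left open in [3, Tables 16 and 18]. It does not settle Korchagin's conjecture for curves with a jump.

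**Sources.** The quadratic transformation, Lemma 2, and the idea of producing a rational quartic with 38 intersections come from [2, 3]. Lemma 1 is a form of Fiedler's rule [1]; see also [8]. Lemma 6 is known [2]. All of these are proved here. The new step is to use Bézout's theorem to two-colour a family of arcs on a circle, and to deduce that two points meet all the arcs (Lemmas 4 and 5). That deduction adapts a known property of circular-arc graphs covered by two cliques; compare [4].

## 2. A balance lemma

From now on $\mathcal C$ is dividing, and $\{i,j,k\}=\{1,2,3\}$.

We regard $S^2$ as the oriented sphere of rays in $\mathbb R^3$, and denote a ray by any vector on it. The shortest arc between non-antipodal points $P,Q$ is written $[PQ]$. An oriented oval has two antipodal lifts to $S^2$. Give a lift the sign $+1$ if it runs counterclockwise around its interior, and $-1$ otherwise. Antipodal lifts have opposite signs.

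**Lemma 1.** *Let $\varphi:\mathcal C\to\mathbb{CP}^2$ be a real holomorphic immersion that sends non-real points to non-real points. Let $L$ be a real line that $\varphi$ meets transversally, only at real points, and at most twice on each component of $\mathbb R\mathcal C$. Suppose that $\varphi$ is injective on $\varphi^{-1}(L)$ and on each component of $\mathbb R\mathcal C\setminus\varphi^{-1}(L)$.*

*Take the components of $\mathbb R\mathcal C$ whose images miss $L$, and lift these images to one of the hemispheres bounded by $L$. Then their signs add up to zero.*

*Proof.* Use real affine coordinates with $L$ at infinity. On the interior of $\mathcal C_+$ put
$$\nu=\operatorname{Im}\varphi/|\operatorname{Im}\varphi|\in S^1 .$$
Near a real point, choose a real local parameter $\zeta$ with $\mathcal C_+=\{\operatorname{Im}\zeta\ge0\}$. Then $\varphi=g(\zeta)-v/\zeta$, where $g$ is real and holomorphic, and $v\in\mathbb R^2$ is nonzero exactly when the point maps to $L$. We have
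$$\frac{\operatorname{Im}\varphi}{\operatorname{Im}\zeta}=\frac{\operatorname{Im}g}{\operatorname{Im}\zeta}+\frac{v}{|\zeta|^2}.$$
So $\nu$ extends continuously to $\mathcal C_+$, and on the boundary it is the unit tangent vector. Hence the rotation numbers of the components of $\mathbb R\mathcal C$ add up to zero.

A component that misses $L$ contributes its sign. Any other component consists of one or two embedded affine arcs, each going to infinity in two different directions. Closing such an arc along a large circle shows that its tangent turns by $\pm(\pi-\theta)$, where $0<\theta<2\pi$ is the angle between these directions. The total turning of the component is thus less than $2\pi$ in absolute value. Being a multiple of $2\pi$, it is zero. ∎

## 3. Three lines and a quadratic transformation

Choose an oval $A_i$ inside $O_i$ and a point $a_i$ inside $A_i$. By Bézout's theorem, the line $L_i=a_ja_k$ meets $\mathcal C$ in nine simple real points: two on each of $A_j,O_j,A_k,O_k$, and one on $J$. In particular the $a_i$ are not collinear. Take coordinates with $L_i=\{X_i=0\}$, and let $e_1,e_2,e_3$ be the standard basis.

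Call the empty ovals other than the $A_i$ *small*. They miss the lines $L_i$. Mark a point inside each small oval, and give each of its two lifts the sign of the lifted oval around it. For $Y\subset S^2$, let $\mu(Y)$ be the sum of the signs of the marked points in $Y$. Thus $\mu(-Y)=-\mu(Y)$.

Put
$$\Omega_0=\{X_1,X_2,X_3>0\},\qquad \Omega_i=\{X_i<0,\ X_j,X_k>0\}.$$
The curve $J$ crosses each $L_i$ once, so it visits three of the four coordinate triangles. Choose the signs of the coordinates so that it misses the image of $\Omega_0$. Its three arcs then lift to arcs $J_i\subset\Omega_i$. The arc $J_i$ cuts $\Omega_i$ into a quadrangle $Q_i$ adjacent to $\Omega_0$ and a triangle $T_i$ with vertex $-e_i$.

**Lemma 2.** $|\Lambda_+-\Lambda_-|=2\,|\mu(\Omega_0\cup T_1\cup T_2\cup T_3)|$.

*Proof.* Let $c_i$ be the sum of the signs of the lifts of $A_i$ and $O_i$ around $e_i$. Lemma 1, applied to the inclusion of $\mathcal C$ and the hemisphere $X_i>0$, gives
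$$c_i+\mu(\Omega_0)+\mu(\Omega_j)+\mu(\Omega_k)-\mu(\Omega_i)=0 .$$
Summing over $i$ gives $\sum_{i=1}^3(c_i+\mu(\Omega_i))=-3\mu(\Omega_0)$. The lift of the disc $\mathbb{RP}^2\setminus J$ that contains $\Omega_0$ also contains the regions $Q_i$ and $-T_i$. Therefore
$$\pm(\Lambda_+-\Lambda_-)=\mu(\Omega_0)+\sum_{i=1}^3\bigl(c_i+\mu(\Omega_i)-2\mu(T_i)\bigr)=-2\mu(\Omega_0)-2\sum_{i=1}^3\mu(T_i).\qquad∎$$

Now apply the quadratic transformation $x_i=1/X_i$. It maps each open octant to itself and preserves orientation. **Until the end of §5 we work on the $x$-sphere**, to which we transport the marked points and their signs. The map back to the original plane is
$$\psi(x)=(x_2x_3:x_3x_1:x_1x_2).$$
It is defined away from the points $\pm e_i$, and it contracts the great circle $x_i=0$ to $a_i$.

The arc $J_i$ becomes an arc in $\Omega_i$ from $e_j$ to $e_k$, and $T_i$ becomes the region between this arc and $[e_je_k]$. Let $W$ be the closure of the union of $\Omega_0$ and these three regions. It is a closed disc disjoint from $-W$, and $\partial W$ is the transform of $J$. We call $e_1,e_2,e_3\in\partial W$ the *base points*. By construction:

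$(*)$ Of the two open arcs of $\partial W$ between $e_j$ and $e_k$, one lies in $x_i<0$ and the other in $x_i>0$.

Let $I$ be the set of marked points in $W$. Call the marked points outside $W\cup-W$ *quadrangular*. By Lemma 2, Theorem 2 says that $|\mu(I)|\le2$.

We choose the marked points generically: among the marked points and base points, taken up to sign, no three are collinear and no six lie on a conic.

**Lemma 3.** *Suppose that a great circle passes through two non-antipodal marked points and meets the interior of $W$. Then:*

*(a) it meets $W$ in a single arc;*

*(b) $\mu(H)=0$ for each open hemisphere $H$ that it bounds.*

*Proof.* The image of the great circle under $\psi$ is a nonsingular conic through $a_1,a_2,a_3$. This conic meets each of the six ovals $A_i,O_i$ and each of two small ovals at least twice. It also meets $J$ at least twice, because the great circle enters and leaves $W$. This accounts for all 18 intersections, so they are real and simple. Part (a) follows.

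For (b), apply Lemma 1 to $\varphi=(X_2X_3:X_3X_1:X_1X_2)$. Since $\mathcal C$ meets the $L_j$ transversally and only at real points, $\varphi$ is an immersion that sends non-real points to non-real points. It identifies two points only if they lie on the same line $L_j$.

It remains to check injectivity on the arcs into which the conic cuts $A_i$ and $O_i$. In the disc bounded by either oval, the conic and $L_j$ ($j\ne i$) are two arcs that cross exactly once, at $a_i$. Their endpoints therefore alternate on the oval, as required. ∎

## 4. The Bézout argument

For non-antipodal marked points $D,E$, let $\varepsilon(D,E)=\pm1$ be the sign shared by at least two of the three numbers $\det(D,E,e_i)$. It records which side of the directed great circle $DE$ contains the majority of the base points. Note that $\varepsilon(E,D)=-\varepsilon(D,E)$.

**Lemma 4.** *Let $D_1,D_2,D_3$ be linearly independent quadrangular points, and let $u_1,u_2,u_3$ be the coordinates in this basis. Put*
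$$\Delta=\{u_1,u_2,u_3\ge0\},\qquad\Delta_i=\{u_i<0,\ u_j,u_k>0\}.$$
*Suppose that $[D_1D_2]$ and $[D_1D_3]$ meet the interior of $W$, and that there are points $B_2\in I\cap\Delta_2$ and $B_3\in I\cap\Delta_3$. Then $\varepsilon(D_1,D_2)=\varepsilon(D_1,D_3)$.*

*Proof.* By Lemma 3(a), the great circles $u_3=0$ and $u_2=0$ meet $W$ only inside the sides $[D_1D_2]$ and $[D_1D_3]$ of $\Delta$. Hence
$$u_2\text{ and }u_3\text{ do not vanish on }W\setminus\Delta. \tag{2}$$
Moreover $W$ misses the boundary of the region $u_2,u_3\le0$. Being connected, it misses the whole region.

Suppose that $\varepsilon(D_1,D_2)\ne\varepsilon(D_1,D_3)$. Then $u_2$ and $u_3$ have the same majority sign on the base points. This sign is not negative, since otherwise some base point would have $u_2,u_3<0$. So
$$\text{at most one base point has }u_2<0,\text{ and at most one has }u_3<0. \tag{3}$$
We construct a conic that contradicts Bézout's theorem.

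*Step 1: choice of the conic.* Rescale the basis so that $B_3=(1,1,-1)$. For $t>0$ put
$$q_t=u_2(u_1+u_3)+t\,u_1(u_2+u_3).$$
This form has signature $(+,-,-)$ and is positive on $\Delta$ except at the vertices. So $q_t=0$ consists of two antipodal convex loops, one of which, $\gamma_t$, is circumscribed about $\Delta$ and passes through $B_3$. The open arc of $\gamma_t$ from $D_j$ to $D_k$ lies in $\Delta_i$. A point of $\Delta_i$ is inside $\gamma_t$ exactly when $q_t>0$ there.

The great circles $u_1+u_3=0$ and $u_2+u_3=0$ are $D_2B_3$ and $D_1B_3$. By Lemma 3(a), each meets $W$ in an arc that contains $B_3$ and avoids $\pm D_1,\pm D_2$. These arcs therefore lie in $u_3<0$. The set $W\cap\{u_3\ge0\}$ is connected, because $W\cap\{u_3=0\}$ is. It follows that
$$u_1+u_3>0\quad\text{and}\quad u_2+u_3>0\qquad\text{on }W\cap\{u_3\ge0\}.$$
Consequently, as $t$ decreases from $\infty$ to $0$, the point $B_2$ passes once from the inside of $\gamma_t$ to the outside, say at $t=t_0$. Each base point in $\Delta_1$ passes once from the outside to the inside. By genericity these events occur at different times.

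We choose $\gamma=\gamma_t$ as follows.

* **Case A.** If at most one base point in $\Delta_1$ is outside $\gamma_{t_0}$, take $t=t_0$.
* **Case B.** Otherwise take a generic $t<t_0$ for which exactly one base point in $\Delta_1$ is outside $\gamma_t$.

In both cases $\gamma$ avoids the points $\pm e_i$, and
$$\text{at most one base point in }\Delta_1\text{ is outside }\gamma. \tag{4}$$
The equation of $\mathcal C$ pulls back under $\psi$ to a form of degree 18 that does not vanish at $D_1$. So at most 36 points of $\gamma$ map to $\mathcal C$. We shall find 38.

*Step 2: at least 24 points map to the ovals $A_i,O_i$.* Fix $i$. We claim that $\gamma$ has a point with $x_i>0$ and a point with $x_i<0$, both mapping outside $O_i$.

Suppose first that $e_j$ is inside $\gamma$ for some $j\ne i$. The great circle $x_k=0$ meets $\gamma$ on both sides of $e_j$. These two points have opposite signs of $x_i$, and both map to $a_k$. This proves the claim in this case.

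Suppose next that $e_j$ and $e_k$ are both outside $\gamma$. If an arc of $\partial W$ joining them missed $\Delta$, then by (2) they would have the same signs of $u_2$ and $u_3$. By (3) both would lie in $\Delta_1$, contrary to (4). So both arcs of $\partial W$ meet $\Delta$, and hence both meet $\gamma$. The intersection points map to $J$, and $(*)$ proves the claim.

Each of the two arcs of $\gamma$ between the points of the claim crosses $x_i=0$, at a point that maps to $a_i$. Thus $\gamma$ splits into four arcs whose images join $a_i$ to the outside of $O_i$. This gives four points on $A_i$ and four on $O_i$.

*Step 3: at least 14 further points map to $\mathcal C$.* The $D_i$ lie outside $W$. So each of the three arcs $\gamma\cap\Delta_i$ that meets the interior of $W$ gives two points on $J$.

In Case A, the loop $\gamma$ passes through five marked points, which gives 10 points on small ovals. The arcs through $B_2$ and $B_3$ give 4 points on $J$.

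In Case B, it passes through four marked points, which gives 8 points on small ovals. The arc in $\Delta_3$ contains $B_3$. Each of $\Delta_1$ and $\Delta_2$ contains an interior point of $W$ outside $\gamma$: take a point near the base point left outside, and $B_2$, respectively. Join this point to $\Delta$ by a path in the interior of $W$. The path crosses $\gamma$ before it first reaches $\Delta$, and by (2) it does so in the octant $\Delta_i$ where it started. So all three arcs meet the interior of $W$, which gives 6 points on $J$.

In both cases we have $24+14=38$ points, a contradiction. ∎

## 5. Proof of Theorem 2

We must show that $|\mu(I)|\le2$, so we may assume that $|I|\ge3$. Let $K$ be the set of rays in the convex cone spanned by $I$.

By Lemma 3(a), the sides of any spherical triangle with vertices in $I$ lie in the interior of $W$. So does the triangle itself, because $W$ is a disc disjoint from $-W$. These triangles cover $K$. Hence $K$ lies in the interior of $W$ and contains no antipodal pair. It is therefore a convex spherical polygon, and so is its dual
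$$K^*=\{h\in S^2:\ h\cdot P\ge0\text{ for all }P\in I\}.$$
The circle $\Sigma=\partial K^*$ parametrizes the supporting hemispheres of $K$.

**Lemma 5.** *There are $h,h'\in\Sigma$ such that every quadrangular point $D$ satisfies $h\cdot D<0$ or $h'\cdot D<0$.*

*Proof.* For a quadrangular point $D$, put
$$U(D)=\{h\in\Sigma: h\cdot D<0\}.$$
Since $\pm D\notin K$, the function $h\cdot D$ takes both signs on $K^*$. So $U(D)$ and $U(-D)$ are the two open arcs into which a pair of points cuts $\Sigma$. By genericity, $U(D)$ and $U(E)$ have no common endpoint if $E\neq\pm D$.

Call $D$ and $U(D)$ *minimal* if $U(D)$ contains no other arc of this family. It suffices to find two points of $\Sigma$ that together meet all minimal arcs.

*(i) If $E\ne-D$ and $U(D)\cap U(E)=\varnothing$, then $[DE]$ meets $K$.*

Otherwise, by the separation theorem, the open lune $\{h: h\cdot D<0,\ h\cdot E<0\}$ meets $K^*$. The lune is not contained in $K^*$, since its closure contains antipodal points. So it meets $\Sigma$, a contradiction.

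*(ii) Let $D_1,D_2,D_3$ be distinct minimal points such that $U(D_1)$ is disjoint from $U(D_2)$ and $U(D_3)$. Then no two of them are antipodal, and $\varepsilon(D_1,D_2)=\varepsilon(D_1,D_3)$.*

If $D_2=-D_1$, then $U(D_3)\subset U(D_2)$, contrary to minimality. Similarly $D_3\ne-D_1$. If $D_3=-D_2$, there is no room for $U(D_1)$. So the three points form a basis. By (i), $[D_1D_2]$ and $[D_1D_3]$ meet $K$.

Since $[D_1D_2]$ meets $K$ and its great circle contains no point of $I$, some point
$$B_3=u_1D_1+u_2D_2+u_3D_3\in I$$
has $u_3<0$. We use the inequality $h\cdot B_3\ge0$ for two choices of $h\in\Sigma$.

* At an endpoint $h$ of $U(D_1)$, we have $h\cdot D_1=0$, $h\cdot D_2>0$ and $h\cdot D_3>0$. Hence $u_2>0$.
* At a point $h\in U(D_2)\setminus U(D_3)$, we have $h\cdot D_1\ge0$, $h\cdot D_2<0$ and $h\cdot D_3\ge0$. Hence $u_1>0$.

Thus $B_3\in\Delta_3$. Symmetrically, there is a point $B_2\in I\cap\Delta_2$. Lemma 4 now gives (ii).

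*(iii) If no two points meet all minimal arcs, then any two consecutive minimal arcs are disjoint from a common third one.*

Identify $\Sigma$ with $\mathbb R/\mathbb Z$, and let $N$ be the number of minimal arcs. None contains another, so their lifts can be listed as $(l_n,r_n)$, $n\in\mathbb Z$, with both $l_n$ and $r_n$ strictly increasing and $l_{n+N}=l_n+1$.

Fix $n$ and a sufficiently small $\eta>0$. Some minimal arc misses both $l_n+\eta$ and $r_{n+1}-\eta$ modulo 1. It has a lift $(l_m,r_m)$ with $n+1<m<n+N$. Since $r_m>r_{n+1}$, we must have $l_m\ge r_{n+1}$. Since $l_m<l_n+1$, we must have $r_m\le l_n+1$. This proves (iii).

Now suppose that the lemma fails. Give each minimal point $D$ the colour $\varepsilon(D,E)$, where $E\ne-D$ is any minimal point with $U(D)\cap U(E)=\varnothing$. By (ii) and (iii), such an $E$ exists and the colour does not depend on it. Since $\varepsilon$ is antisymmetric, $D$ and $E$ have opposite colours. But then (ii) and (iii) show that consecutive minimal arcs have the same colour. So all colours are equal, a contradiction. ∎

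Take $h,h'$ as in Lemma 5. After a small move along $\Sigma$, each is orthogonal to exactly one point of $I$, say $P$ and $P'$ respectively. Put
$$H=\{x:h\cdot x>0\},\qquad H'=\{x:h'\cdot x>0\}.$$
Apply Lemma 5 to both $D$ and $-D$. It shows that $h\cdot D$ and $h'\cdot D$ are nonzero and of opposite signs for every quadrangular $D$. So the quadrangular points in $H'$ are the antipodes of those in $H$, and their signs cancel:
$$\mu(H)+\mu(H')=2\mu(I)-\mu(P)-\mu(P').$$

Rotate $H$ about the axis through $P$ until its boundary first meets another pair of marked points. At that moment the open hemisphere has lost exactly one marked point, and its sum of signs is zero by Lemma 3(b). Hence $\mu(H)=\pm1$. Likewise $\mu(H')=\pm1$.

Therefore $|2\mu(I)|\le4$, and Lemma 2 gives Theorem 2. ∎

## 6. Proof of Theorem 1

**Lemma 6.** *If there is no jump in $O_i$, then $|\pi_i|\le1$.*

*Proof.* We return to the original plane and take $i=3$. By Bézout's theorem, no line meets five ovals.

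Put $L_3$ at infinity, with the lines through $a_1$ vertical. Then $O_3$ lies in the affine plane. A vertical line that meets an oval inside $O_3$ also meets $O_3$, $A_1$ and $O_1$, so it meets no other oval. Thus the ovals inside $O_3$ are ordered from left to right. It suffices to show that consecutive ones, $B$ and $C$, have opposite orientations.

Choose points $b,c$ inside $B,C$, and let $\ell_b,\ell_c$ be the vertical lines through them. We claim that no oval lies in the strip between these lines. Otherwise some empty oval $D$ does. Let $\ell$ be the vertical line through a point $d$ inside $D$. It separates $b$ from $c$, so it meets $O_3$. The oval $D$ is not inside $O_3$, because $B$ and $C$ are consecutive. It is not inside $O_2$, because $\ell$ would then meet five ovals. Two possibilities remain.

*Suppose that $D$ is exterior.* The lines through $A_1$ and $D$ form a connected family. None of them meets $B$ or $C$, since it would then meet five ovals. So all of them separate $B$ from $C$, as $\ell$ does. This is a jump, contrary to the hypothesis.

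*Suppose that $D$ is inside $O_1$.* By Bézout's theorem, $\ell$ meets the interior of $O_1$ in a single interval, which contains $a_1$ and $d$. Let $z$ be the point where the affine segment $bc$ crosses $\ell$. It is not inside $O_1$, for otherwise the line $bc$ would meet $O_3$ four times and each of $B,C,O_1$ twice.

Call a path even or odd according to its intersection number with $J$ modulo 2. The projective segment $a_1d$ containing $z$ is odd, because its complement lies inside $O_1$. The segment $bc$ containing $z$ is even, because it is homotopic to a path inside $O_3$.

Consider the conic through $a_1,d,b,c,a_2$, which is nonsingular for generic $b,c,d$. If $z$ is inside it, then its interior chord $a_1d$ is odd. If $z$ is outside it, then its interior chord $bc$ is odd. Both arcs of the conic subtended by the odd chord are homotopic to that chord. So both meet $J$, and both leave the non-empty oval that surrounds their endpoints. The conic therefore meets this oval at least four times. It also meets $J$, the other two non-empty ovals and five empty ovals at least twice each. This gives $20>18$ points, which proves the claim.

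Write $\ell_b=\{X_2=s_bX_3\}$ and $\ell_c=\{X_2=s_cX_3\}$ with $s_b<s_c$. Apply Lemma 1 to the hemispheres $X_2>s_bX_3$ and $X_2>s_cX_3$. By the claim, each oval that misses both lines contributes equally to the two sums. The only other term in the first sum is the lift of $C$ with $X_3>0$. The only other term in the second is the lift of $B$ with $X_3<0$. These two lifts therefore have the same sign, so $B$ and $C$ have opposite orientations in the affine plane. ∎

*Proof of Theorem 1.* By (1) and Theorem 2, $\pi_1+\pi_2+\pi_3\ge2$. By Lemma 6 each $\pi_i$ is at most 1, so at least two of them equal 1. Since $\alpha_i\equiv\pi_i\pmod2$, at least two of the $\alpha_i$ are odd. ∎

## References

[1] T. Fiedler, *Pencils of lines and the topology of real algebraic curves*, Math. USSR-Izv. 21 (1983), 161–170.

[2] S. Fiedler-Le Touzé, *M-curves of degree 9 with three nests*, arXiv:0806.4446.

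[3] S. Fiedler-Le Touzé, *Korchagin's third conjecture*, arXiv:1611.07815.

[4] P. Hell and J. Huang, *Two remarks on circular arc graphs*, Graphs Combin. 13 (1997), 65–72.

[5] N. M. Mishachev, *Complex orientations of plane M-curves of odd degree*, Funct. Anal. Appl. 9 (1975), 342–343.

[6] S. Yu. Orevkov, *Complex orientation formulas for M-curves of degree 4d+1 with 4 nests*, Ann. Fac. Sci. Toulouse Math. (6) 19 (2010), 13–26.

[7] V. A. Rokhlin, *Complex topological characteristics of real algebraic curves*, Russian Math. Surveys 33:5 (1978), 85–98.

[8] O. Viro, *Whitney number of closed real algebraic affine curve of type I*, arXiv:math/0602256.
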